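\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Partial-sum Rogers--Ramanujan identities]{A telescoping proof of the
partial-sum Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Warnaar's partial-sum analogues of the Rogers--Ramanujan identities are
proved by a short telescoping argument. The only fact used is the three-term
recurrence that defines the Schur polynomials.
\end{abstract}

\maketitle

\section{Introduction}
Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and let $|q|<1$. The two
Rogers--Ramanujan identities \cite{Rogers94} assert that
\begin{equation}\label{RR1}
\sum_{n=0}^{\infty}\frac{q^{n^2}}{(q;q)_n}
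=\frac{1}{(q;q^5)_{\infty}(q^4;q^5)_{\infty}}
\end{equation}
and
\begin{equation}\label{RR2}
\sum_{n=0}^{\infty}\frac{q^{n(n+1)}}{(q;q)_n}
=\frac{1}{(q^2;q^5)_{\infty}(q^3;q^5)_{\infty}}.
\end{equation}
Schur \cite{Schur17} approached the two series through polynomials $e_m$ and
$d_m$, now named after him. They are the solutions of
\begin{equation}\label{xrec}
x_{m+2}=x_{m+1}+q^m x_m \qquad (m\geq 0)
\end{equation}
with initial values
\begin{equation}\label{init}
e_0=0,\quad e_1=1 \qquad\text{and}\qquad d_0=1,\quad d_1=0.
\end{equation}
For $m\geq 2$ the polynomial $e_m$ enumerates the partitions whose parts are
at most $m-2$ and differ by at least $2$, and $d_m$ enumerates those among
them in which $1$ is not a part. Thus $e_m$ and $d_m$ tend to the left sides
of \eqref{RR1} and \eqref{RR2}.

By Jacobi's triple product identity \cite[Eq. (II.28)]{GR90}, multiplying the
right sides of \eqref{RR1} and \eqref{RR2} by $(q;q)_{\infty}$ turns them into
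the theta series
\begin{equation*}
\sum_{j=-\infty}^{\infty}(-1)^j q^{j(5j+1)/2}
\quad\text{and}\quad
\sum_{j=-\infty}^{\infty}(-1)^j q^{j(5j+3)/2}.
\end{equation*}
Warnaar \cite[Thm. 1.1]{Warnaar02} discovered that the partial sums of these
series can be expressed through the Schur polynomials.
\begin{theorem}[Warnaar]\label{thm}
Let $n$ be a nonnegative integer and $k\in\{0,1\}$. Then
\begin{multline}\label{RRP1}
\sum_{j=-n-k}^n(-1)^j q^{j(5j+1)/2} \\
=\sum_{r=0}^n e_{2r+k+2}(-1)^{n-r}
q^{(n-r)(5n+3r+4k+5)/2}\frac{(q;q)_{n+r+k}}{(q;q)_{n-r}}
\end{multline}
and
\begin{multline}\label{RRP2}
\sum_{j=-n-k}^n(-1)^j q^{j(5j+3)/2} \\
=\sum_{r=0}^n d_{2r+k+2}(-1)^{n-r}
q^{(n-r)(5n+3r+4k+5)/2}\frac{(q;q)_{n+r+k}}{(q;q)_{n-r}}.
\end{multline}
\end{theorem}
One recovers \eqref{RR1} and \eqref{RR2} in the limit $n\to\infty$.

The prototype of such results is Shanks' finite form of Euler's pentagonal
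number theorem \cite{Shanks51}. For the modulus $5$, Andrews \cite{Andrews83}
had found related identities with Szeg\H{o} polynomials in place of Schur
polynomials, and Jordan \cite{Jordan84} proved these by telescoping.
We know of two earlier proofs of Theorem~\ref{thm} itself. The original one
combines Bailey pairs and a triple-sum evaluation with the
Garrett--Ismail--Stanton generalization \cite{GIS99} of \eqref{RR1} and
\eqref{RR2}. The simpler one, due to Chapman \cite{Chapman03}, is
combinatorial and rests on Schur's involution on pairs of partitions.

Here we derive Theorem~\ref{thm} directly from \eqref{xrec}. The strategy is
to compute the difference of two consecutive right-hand sides by telescoping.
This is Jordan's strategy, and an instance of creative telescoping
\cite{Zeilberger91}. Warnaar suggested it for Theorem~\ref{thm} in
\cite[\S 3.1]{Warnaar02}, but reported that he could not find the required
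telescoping relation. Our contribution is that relation, Lemma~\ref{lem} below.

Section~\ref{secp} contains the whole proof and quotes no other result.
In section~\ref{secd} we compare it with the earlier arguments, and use the
same calculation to establish a one-parameter identity that was stated without
proof in \cite{Warnaar02}.

\section{Proof of Theorem \ref{thm}}\label{secp}
\subsection{An identity for arbitrary initial values}
From now on $q$ is an indeterminate. Let $(x_m)_{m\geq 0}$ be any solution of
\eqref{xrec}, and for $N\geq 0$ put
\begin{equation}\label{Sdef}
S_N=\sum_{j=0}^{\lfloor N/2\rfloor}s_{N,j},\qquad
s_{N,j}=(-1)^j q^{j(4N-3j+5)/2}\frac{(q;q)_{N-j}}{(q;q)_j}\,x_{N-2j+2}.
\end{equation}
All four cases of the theorem are covered by one formula.
\begin{proposition}\label{prop}
If $n\geq 0$ and $k\in\{0,1\}$, then
\begin{equation}\label{key}
S_{2n+k}=\sum_{j=-n-k}^n(-1)^j q^{j(5j+1)/2}(x_1+q^j x_0).
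\end{equation}
\end{proposition}
To obtain Theorem~\ref{thm}, set $N=2n+k$ and $j=n-r$ in \eqref{Sdef}. Then
$S_{2n+k}$ becomes the right side of \eqref{RRP1} if $x=e$ and of \eqref{RRP2}
if $x=d$. By \eqref{init} the factor $x_1+q^jx_0$ equals $1$ in the first case
and $q^j$ in the second, which gives the two left sides.

\subsection{Proof of Proposition \ref{prop}}
Fix $N\geq 1$. We compute $S_N-S_{N-1}$ by taking terms from the two sums in
turn,
\begin{equation}\label{alt}
S_N-S_{N-1}=s_{N,0}-s_{N-1,0}+s_{N,1}-s_{N-1,1}+\cdots,
\end{equation}
and show that every partial sum of \eqref{alt} has a closed form. With $m$
always standing for $N-2j$, define
\begin{equation*}
w_j=(-1)^j q^{j(4N-3j+1)/2}\frac{(q;q)_{N-j}}{(q;q)_j}
\end{equation*}
and
\begin{equation*}
g_j=w_j(1-q^j)(x_{m+1}+q^j x_{m+2}),\qquad
h_j=w_j(x_{m+1}+q^{N-j}x_m).
\end{equation*}
Here $0\leq 2j\leq N+1$ for $w_j$ and $g_j$, and $0\leq 2j\leq N$ for $h_j$.
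\begin{lemma}\label{lem}
We have
\begin{align}
g_j+s_{N,j}&=h_j &&(0\leq 2j\leq N), \label{step1}\\
h_j-s_{N-1,j}&=g_{j+1} &&(0\leq 2j\leq N-1). \label{step2}
\end{align}
\end{lemma}
Since $g_0=0$, the lemma says that the successive partial sums of \eqref{alt}
are $h_0,g_1,h_1,g_2,\dots$. If $N=2n$, the last term of \eqref{alt} is
$s_{N,n}$ and the total is $h_n$. If $N=2n-1$, the last term is
$-s_{N-1,n-1}$ and the total is $g_n$. In both cases the $q$-factorials cancel,
and for $n\geq 1$ we are left with
\begin{align*}
S_{2n}-S_{2n-1}&=(-1)^n q^{n(5n+1)/2}(x_1+q^n x_0),\\
S_{2n-1}-S_{2n-2}&=(-1)^n q^{n(5n-3)/2}(x_0+q^n x_1).
\end{align*}
These are the terms $j=n$ and $j=-n$ on the right of \eqref{key}. As
$S_0=x_2=x_1+x_0$ is the term $j=0$, the proposition follows by induction on
$N$.

\begin{proof}[Proof of Lemma \ref{lem}]
Each relation takes one application of \eqref{xrec}.
For \eqref{step1} we have $m\geq 0$, $s_{N,j}=q^{2j}w_jx_{m+2}$ and
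$x_{m+2}-x_{m+1}=q^mx_m$, so that
\begin{equation*}
g_j+s_{N,j}=w_j\bigl(x_{m+1}+q^j(x_{m+2}-x_{m+1})\bigr)
=w_j(x_{m+1}+q^{N-j}x_m)=h_j.
\end{equation*}
For \eqref{step2} we have $m\geq 1$, $s_{N-1,j}=w_jx_{m+1}/(1-q^{N-j})$ and
$x_{m+1}-x_m=q^{m-1}x_{m-1}$, so that
\begin{align*}
h_j-s_{N-1,j}
&=-\frac{q^{N-j}w_j}{1-q^{N-j}}\,(x_{m+1}-x_m+q^{N-j}x_m)\\
&=-\frac{q^{2N-3j-1}w_j}{1-q^{N-j}}\,(x_{m-1}+q^{j+1}x_m).
\end{align*}
By the definition of $w_j$, the factor in front of the last bracket is
$w_{j+1}(1-q^{j+1})$. The expression is therefore $g_{j+1}$.
\end{proof}

\section{Discussion}\label{secd}
\subsection{Lemma~\ref{lem} versus the earlier proofs}
Adding \eqref{step1} and \eqref{step2} and summing gives
\begin{equation*}
\sum_{i=0}^{j-1}(s_{N,i}-s_{N-1,i})=g_j \qquad (0\leq 2j\leq N+1).
\end{equation*}
This plays the role of Jordan's relation \cite[Eq. (3.1)]{Warnaar02}, with two
differences. First, Jordan lowers $n$ at fixed $k$, whereas we lower $2n+k$ by
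one and so pass back and forth between $k=0$ and $k=1$. Second, his closed form
is a simple multiple of a single summand, whereas $g_j$ involves two
consecutive Schur polynomials.

Warnaar's proof takes as input the Garrett--Ismail--Stanton identity, of which
\eqref{RR1} and \eqref{RR2} are special cases. Chapman's takes as input the
involution with which Schur proved \eqref{RR1} and \eqref{RR2}
combinatorially. Each thus draws on a result or construction that already
yields the Rogers--Ramanujan identities. Section~\ref{secp} needs no such
input. It uses neither infinite series nor partitions, and it treats $e_m$ and
$d_m$ together because the initial values enter only at the last step.

\subsection{An extra parameter}
Let $\qbin{m}{r}$ denote $(q;q)_m/\bigl((q;q)_r(q;q)_{m-r}\bigr)$ if
$0\leq r\leq m$ and $0$ otherwise, and put
\begin{equation*}
E_m(a)=\sum_{r\geq 0}a^r q^{r^2}\qbin{m-r-1}{r}.
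\end{equation*}
Then $E_0(a)=0$ and $E_1(a)=1$, and the $q$-Pascal rule gives
\begin{equation}\label{Erec}
E_{m+2}(a)=E_{m+1}(a)+aq^mE_m(a) \qquad (m\geq 0).
\end{equation}
In \cite[\S 3.1]{Warnaar02} it is observed that \eqref{RRP1} with $k=0$ and
\eqref{RRP2} with $k=1$ are the cases $a=1$ and $a=q$ of a single identity,
which is left unproved there for general $a$. Once its inner sum is recognized
as $E_{2n-2j+2}(a)$, that identity takes the following form.
\begin{proposition}\label{propa}
If $n\geq 0$, then
\begin{multline}\label{aid}
\sum_{j=0}^n(-1)^j a^{2j}q^{j(5j-1)/2}\,
\frac{1-aq^{2j}}{1-a}\,\frac{(a;q)_j}{(q;q)_j}\\
=\sum_{j=0}^n(-1)^j a^{2j}q^{j(8n-3j+5)/2}\,
\frac{(aq;q)_{2n-j}}{(q;q)_j}\,E_{2n-2j+2}(a).
\end{multline}
\end{proposition}
\begin{proof}
Take $x_m=E_m(a)$. In the definitions of $s_{N,j}$ and $w_j$ replace
$(q;q)_{N-j}$ by $a^{2j}(aq;q)_{N-j}$, so that the right side of \eqref{aid} is
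$S_{2n}$. Define $g_j$ in terms of $w_j$ as before, and let
$h_j=w_j(x_{m+1}+aq^{N-j}x_m)$. With \eqref{Erec} in place of \eqref{xrec}, the
two calculations in the proof of Lemma~\ref{lem} read
\begin{align*}
g_j+s_{N,j}&=w_j\bigl(x_{m+1}+q^j(x_{m+2}-x_{m+1})\bigr)=h_j,\\
h_j-s_{N-1,j}
&=-\frac{aq^{N-j}w_j}{1-aq^{N-j}}\,(x_{m+1}-x_m+aq^{N-j}x_m)\\
&=-\frac{a^2q^{2N-3j-1}w_j}{1-aq^{N-j}}\,(x_{m-1}+q^{j+1}x_m)=g_{j+1}.
\end{align*}
Hence $S_N-S_{N-1}$ is again $h_n$ for $N=2n$ and $g_n$ for $N=2n-1$. Adding
these two differences and using $x_0=0$, $x_1=1$, we find for $n\geq 1$ that
\begin{equation*}
S_{2n}-S_{2n-2}=(-1)^n a^{2n}q^{n(5n-1)/2}\,\frac{(aq;q)_{n-1}}{(q;q)_n}
\bigl(q^n(1-aq^n)+1-q^n\bigr).
\end{equation*}
The last bracket is $1-aq^{2n}$, so this is the term $j=n$ on the left of
\eqref{aid}. Since $S_0=1$, the proof is complete.
\end{proof}

\end{document}
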